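\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{fan}{Fan Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\End{\operatorname{End}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\bT{{}^{\mathrm b}T}
\newcommand\bN{{}^{\mathrm b}N}
\newcommand\oN{\overline N}
\newcommand\Fa{\mathfrak a}
\newcommand\Fb{\mathfrak b}
\newcommand\Fg{\mathfrak g}
\newcommand\Fh{\mathfrak h}
\newcommand\Fl{\mathfrak l}
\newcommand\Fm{\mathfrak m}
\newcommand\Fn{\mathfrak n}
\newcommand\Fr{\mathfrak r}
\newcommand\Fs{\mathfrak s}
\newcommand\Ft{\mathfrak t}
\newcommand\Fu{\mathfrak u}
\newcommand\Fz{\mathfrak z}
\newcommand\cE{\mathcal E}
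\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbT{\mathbb T}
\newcommand\pa{\partial}

\begin{document}
\title{Classification of the hd-compactifications of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all hd-compactifications, in the sense of Albin, Dimakis,
Melrose and Vogan, of all Lie groups. One exists exactly when the group has
finitely many components, its Lie algebra is reductive and its identity
component has compact center. The equivalence classes then form an explicit
vector space. It follows that the uniqueness conjecture of those authors is
true for semisimple groups and false for $\SL(3,\bbR)\times\bbT$. If the
minimality axiom is omitted, the center may be non-compact and the
compactifications are classified by marked simplicial fans.
\end{abstract}

\maketitle

\section*{Introduction}

Albin, Dimakis, Melrose and Vogan \cite{ADMV} introduced the
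hd-compactification as a counterpart, among manifolds with corners, of the
wonderful compactification \cite{DP}. Their main theorem is that a real
reductive group with compact center has one, and they conjecture that it is
unique; an earlier version of the conjecture is in \cite{ADM}. Here we settle
both existence and uniqueness, with no hypothesis on the Lie group.

A compactification of a Lie group $G$ is a compact manifold with corners $X$,
with embedded boundary hypersurfaces, whose interior is identified with $G$.
Two are \emph{equivalent} if the identity of $G$ extends to a diffeomorphism
between them. We call $X$ \emph{equivariant} if the left and right actions of
$G$ extend smoothly. Their generators $\xi^L$, $\xi^R$, for $\xi\in\Fg$, are
then tangent to the boundary, so they are sections of the b-tangent bundle
$\bT X$. Let $\cE$ be the $\mathcal C^\infty$ module spanned by the $\xi^R$,
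and let $E_p\subset\bT_pX$ be the span of their values at $p$. If
$x_1,\dots,x_k$ define the boundary hypersurfaces through $p$, the vectors
$x_j\pa_{x_j}$ form a canonical basis of the b-normal space
$\bN_p\subset\bT_pX$.

\begin{definition}[\cite{ADMV}]
An equivariant compactification is an \emph{hd-compactification} if it has
the following properties.
\begin{enumerate}
\item[(D1)] Inversion extends to a diffeomorphism.
\item[(D2)] (b-normality) $\bN_p\subset E_p$ at each boundary point.
\item[(D3)] (b-transitivity) The $\xi^L$ and $\xi^R$ together span $\bT X$.
\item[(D4)] (minimality) Near each point $p$ of codimension $k$ there are
independent b-vector fields $v_1,\dots,v_k$ with $x_jv_j\in\cE$ and
$v_j(p)\notin E_p$.
\end{enumerate}
It is a \emph{b-compactification} if it satisfies (D3), and (D2) for both
actions.
\end{definition}

In (D4) we have read the requirement of \cite{ADMV}, that $v_j$ lie outside
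the span of the Lie algebra, pointwise. The weaker reading $v_j\notin\cE$ is
dealt with at the end of \S\ref{Min}.

Let $G_0$ be the identity component of $G$ and $Z$ the center of $G_0$. If
$\Fg$ is reductive, write $\Fg=\Fs\oplus\Fz$ with $\Fs=[\Fg,\Fg]$ and $\Fz$
the center. Choose a Cartan subspace $\Fa_0\subset\Fs$ and a set $D$ of simple
restricted roots. The longest element $w_0$ of the Weyl group, acting trivially
on $\Fz$, gives the opposition involution $\alpha^*=-w_0\alpha$ of $D$. Any
automorphism of $G_0$ can be corrected by an inner one so as to preserve
$\Fa_0$ and $D$, and its action on $\Fa_0\oplus\Fz$ does not depend on the
correction. In particular $\pi_0(G)$ acts on $\Fa_0$, $\Fz$ and $D$.

\begin{main}
A Lie group $G$ has an hd-compactification if and only if $\pi_0(G)$ is
finite, $\Fg$ is reductive and $Z$ is compact. In that case the equivalence
classes of hd-compactifications are in natural bijection with the vector space
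\begin{equation}\label{moduli}
\{z:D\longrightarrow\Fz;\ z(\alpha^*)=-z(\alpha),\
z\text{ is $\pi_0(G)$-equivariant}\}.
\end{equation}
The class $z=0$ is the only one for which \textup{(D2)} holds with $\Fg$
replaced by $[\Fg,\Fg]$. It is functorial for isomorphisms of Lie groups.
\end{main}

The opposition involution of an irreducible root system is non-trivial exactly
in types $A_r$ ($r\ge2$), $D_r$ ($r$ odd) and $E_6$. This decides the
conjecture.

\begin{cor}
A semisimple group with finitely many components and finite $Z$ has exactly
one hd-compactification. A connected reductive group with compact center has
more than one, and then a continuum, if and only if its center has positive
dimension and its restricted root system has a component of one of these three
types.
\end{cor}

Thus uniqueness fails for $\SL(3,\bbR)\times\bbT$, where $\bbT$ is the circle.
It also fails for $\{g\in\GL(3,\bbC);|\det g|=1\}$, which is the reductive
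part of a parabolic subgroup of $\SL(4,\bbC)$.

The Main Theorem is deduced from a classification in which (D4) plays no part.
A \emph{marked fan} (Definition~\ref{deffan}) is a simplicial subdivision of
the Weyl chamber with a generator chosen on each ray. The roots must be
integral on the generators, and each generator may be shifted by an element of
the Lie algebra of the central torus.

\begin{fan}
For a Lie group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ has an equivariant compactification satisfying \textup{(D2)}
and \textup{(D3)}.
\item[(ii)] $G$ has a b-compactification to which inversion extends.
\item[(iii)] $\Fg$ is reductive and $\pi_0(G)$ and $\pi_0(Z)$ are finite.
\end{enumerate}
When they hold, the equivalence classes of b-transitive compactifications
correspond bijectively to the $\pi_0(G)$-invariant marked fans $\Sigma$. All
are b-compactifications, and \textup{(D1)} holds exactly when
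$-w_0\Sigma=\Sigma$.
\end{fan}

The model for this result is the classification of toroidal embeddings of a
complex reductive group by fans, see Brion and Kumar \cite[Ch.~6]{BK} and
Huruguen \cite{Hu}. For real spherical varieties see Knop and Kr\"otz
\cite{KK}. We borrow two tools from the algebraic theory: the Tits map, as used
by Brion \cite{Br}, and the method of the local structure theorem
\cite{BLV,DP}. In our setting $X$ is only assumed to be smooth, and the central
shifts are transcendental. Smooth and analytic compactifications of rank one
symmetric spaces were studied by Kloeckner \cite{Kl}. The charts below are
analogous to those of Oshima \cite{Os}, see also \cite{BHY}, and our use of
subdivisions is a form of the generalized blow-up of Kottke and Melrose
\cite{KM}. We do not assume the existence theorem of \cite{ADMV}.

In \S\ref{Act} we show that (D2) and (D3) force $\Fg$ to be reductive. The
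simplest counterexample to uniqueness is described by hand in \S\ref{Ex}.
Marked fans are introduced in \S\ref{Fans}. In \S\ref{Loc} a fan is extracted
from each b-transitive compactification, and in \S\ref{Con} every fan is
realized. The two theorems are then proved in \S\ref{Min}.

\section{b-normal actions on manifolds with corners}\label{Act}

The interior of a compact manifold with corners has finitely many components,
so $\pi_0(G)$ is finite whenever $G$ has a compactification. From here until
the proofs of the theorems in \S\ref{Min}, $G$ is connected.

Let $X$ be b-transitive. Then
\[
\Fh_p=\{(\xi,\eta)\in\Fg\oplus\Fg;\ \xi^L(p)=\eta^R(p)\text{ in }\bT_pX\}
\]
is the kernel of a surjective bundle map. So $p\mapsto\Fh_p$ is a smooth
$G\times G$-equivariant map to a Grassmannian; this is the Tits map. At an
interior point $\Fh_g=\{(\Ad(g)\eta,\eta)\}$. Up to sign, the Pl\"ucker
coordinates of this graph are the minors of all sizes of $\Ad(g)$. Writing
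$\Lambda(g)$ for the action of $\Ad(g)$ on the full exterior algebra
$\Lambda^*\Fg$, we conclude that
\begin{equation}\label{tits}
g\longmapsto[\Lambda(g)]\in\mathbb P(\End\Lambda^*\Fg)
\text{ extends smoothly to }X.
\end{equation}

The effect of b-normality is that every boundary point is reached along a
translate of a one-parameter subgroup.

\begin{lemma}\label{stable}
Suppose $X$ satisfies \textup{(D2)} and \textup{(D3)}, and let $p\in\pa X$.
There exist $g\in G$ and $\eta\in\Fg$ such that
\[
\{\xi;(0,\xi)\in\Fh_p\}=\Fg_-,\qquad\{\xi;(\xi,0)\in\Fh_p\}=\Ad(g)\Fg_+,
\]
where $\Fg_\pm$ are the sums of the generalized eigenspaces of $\ad\eta$ for
the eigenvalues with positive, respectively negative, real part.
\end{lemma}

\begin{proof}
By (D2) choose $\eta$ with $\eta^R(p)=-\sum x_j\pa_{x_j}$. In local
coordinates extend $\eta^R$ smoothly across the boundary, keeping it tangent
to each $\{x_j=0\}$. As an ordinary vector field it vanishes at $p$, and each
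$dx_j$ is an eigencovector of its linearization with eigenvalue $-1$. So the
$dx_j$ are independent on the stable subspace.

The stable manifold theorem, which does not require hyperbolicity
\cite[Ch.~IX]{Ha}, gives a local submanifold tangent to the stable subspace
whose points converge to $p$ exponentially under the flow. The map
$(x_1,\dots,x_k)$ is a submersion on it at $p$, so it contains an interior
point $g$. Consequently
\[
\Fh_{g\exp t\eta}=\{(\Ad(g)e^{t\ad\eta}\xi,\xi)\}
=\{(\Ad(g)\xi,e^{-t\ad\eta}\xi)\}
\]
converges to $\Fh_p$ with error $O(e^{-ct})$ for some $c>0$.

Clearly $(0,\xi)\in\Fh_p$ if $\xi\in\Fg_-$. Conversely, if $(0,\xi)\in\Fh_p$
there are $\xi_t\to\xi$ with $e^{t\ad\eta}\xi_t=O(e^{-ct})$. On $\Fg/\Fg_-$
the operator $e^{-t\ad\eta}$ grows at most polynomially as $t\to+\infty$, so
$\xi\in\Fg_-$. The second identity follows in the same way from the second
description of the graph.
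\end{proof}

\begin{proposition}\label{reductive}
If $G$ has an equivariant compactification satisfying \textup{(D2)} and
\textup{(D3)}, then $\Fg$ is reductive and $\pi_0(Z)$ is finite.
\end{proposition}

\begin{proof}
Let $\Fr$ be the radical of $\Fg$ and $\Fu$ the largest nilpotent ideal. Since
$[\Fg,\Fr]\subset\Fu$, the quotient $\Fg/\Fu$ is reductive. It suffices to
show that $\Fu$ is central, for then $\Fr$ is nilpotent, hence equal to $\Fu$.

Suppose $\zeta\in\Fu$ and $\ad\zeta\ne0$. Let $p$ be a limit point of
$\exp t\zeta$ as $t\to+\infty$. The Pl\"ucker coordinates of
$\Fh_{\exp t\zeta}$ are polynomials in $t$, so this subspace has the same
limit, $\Fh_p$, as $t\to+\infty$ and as $t\to-\infty$. Changing the sign of
$t$ exchanges the two summands of $\Fg\oplus\Fg$. Thus $\Fh_p$ is invariant
under the exchange, and the two spaces in Lemma~\ref{stable} coincide. They
are non-zero, since otherwise $\Fh_p$ would be a graph and the non-constant
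polynomial $e^{t\ad\zeta}$ would converge. In particular $p\in\pa X$. They lie
in $\Fu$, because $\xi-\xi'\in\Fu$ for all $(\xi,\xi')\in\Fh_{\exp t\zeta}$.
Therefore
\begin{equation}\label{conj}
0\ne\Fg_-=\Ad(g)\Fg_+\subset\Fu .
\end{equation}

It follows that $\ad\eta$ has imaginary spectrum on $\Fg/\Fu$. Write the image
of $\eta$ in $\Fg/\Fu$ as $\eta'+\eta''$, with $\eta'$ in the derived algebra
and $\eta''$ central. Weights of a semisimple algebra are rational combinations
of roots, so $\eta'$ has imaginary spectrum in every finite-dimensional
representation.

Take a composition series of $\Fg$ by ideals and let $V=I/I'$ be one of its
factors. The ideal $\Fu$ acts nilpotently on the simple module $V$, hence
trivially. By Schur's lemma the eigenvalues of $\eta''$ on $V$ all have the
same real part, so the same is true for $\eta$. Hence at least one of
$\Fg_+\cap I$ and $\Fg_-\cap I$ has zero image in $V$. By \eqref{conj} these
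two images have equal dimension, so both vanish. As $V$ was arbitrary,
$\Fg_-=0$, which contradicts \eqref{conj}. So $\Fg$ is reductive.

Now $\Ad(G)$ is closed in $\GL(\Fg)$. On the open invariant set where $\Fh_p$
is the graph of an invertible map, $\Ad$ therefore extends to a smooth map into
$\Ad(G)$. By equivariance this map is a submersion on each boundary stratum, so
its fiber over the identity is a manifold with corners with interior $Z$. The
fiber is the set where $\Fh_p$ is the diagonal, so it is compact, and
$\pi_0(Z)$ is finite.
\end{proof}

Here (D2) cannot be omitted. Consider the group of matrices
$\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a,d>0$,
modulo positive scalars. It is the interior of
$\{a,d\ge0\}\subset\mathbb S^2$. Inversion is $(a,b,d)\mapsto(d,-b,a)$, and
the two actions supply $a\pa_a$, $d\pa_d$, $a\pa_b$ and $d\pa_b$. So (D1) and
(D3) hold although the group is not reductive.

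\section{$\SL(n,\bbR)\times\bbT$}\label{Ex}

This section illustrates the parameter $z$ and is not used later. Let $X$ be
the hd-compactification of $\SL(n,\bbR)$, $n\ge3$. In its chart \eqref{chart}
the boundary defining functions are the ratios $a_{i+1}/a_i$ of the entries of
the diagonal factor. So $g/\|g\|$, for the Hilbert--Schmidt norm, is smooth in
the chart and in its orthogonal translates, which cover $X$. By (D1) the same
holds for $g^{-1}/\|g^{-1}\|$. Hence the function
\[
f(g)=\log\|g\|-\log\|g^{-1}\|
\]
has $\xi^Lf$ and $\xi^Rf$ smooth on $X$. For $c\in\bbR$ identify
$\SL(n,\bbR)\times\bbT$ with the interior of $X\times\bbT$ by
\[
I_c(g,e^{i\theta})=(g,e^{i(\theta+cf(g))}).
\]

\begin{proposition}
The $I_c$ are pairwise inequivalent hd-compactifications.
\end{proposition}

\begin{proof}
The product $I_0$ is an hd-compactification. Under $I_c$ the field $\xi^R$,
for $\xi\in\mathfrak{sl}(n,\bbR)$, becomes $\xi^R+c(\xi^Rf)\pa_\theta$, and
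similarly for $\xi^L$. These are smooth b-vector fields, so both actions
extend. Since $\pa_\theta$ is itself a generator of each action, the two
modules of vector fields are independent of $c$. This gives (D2)--(D4). Since
$f(g^{-1})=-f(g)$, the map $I_c$ commutes with inversion, which gives (D1).

The curve $\operatorname{diag}(t^{n-1},t^{-1},\dots,t^{-1})$ converges in $X$
as $t\to\infty$, and along it $f=(n-2)\log t+O(1)$. So $I_{c'}I_c^{-1}$ has no
continuous extension unless $c=c'$.
\end{proof}

\section{Marked fans}\label{Fans}

Assume from now on that $\Fg$ is reductive and $\pi_0(Z)$ is finite. The
structure theory we need is pulled back from the adjoint group $S=G/Z$, for
which see \cite[Ch.~VI, VII]{Kn}.

Let $T=\exp\Ft$ be the maximal torus of $Z$ and choose any splitting
$\Fz=\Ft\oplus\Fa_1$. Extend the roots by zero on $\Fz$ and set
\[
\Fa=\Fa_0\oplus\Fa_1,\qquad A=\exp\Fa,\qquad
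\Fa^+=\{\xi\in\Fa;\ \alpha(\xi)\ge0\ \forall\ \alpha\in D\}.
\]
Let $\theta$ be a Cartan involution of $\Fs$ equal to $-1$ on $\Fa_0$. Give
$\Fs$ the associated inner product and extend it to $\Fg$ with $\Fz\perp\Fs$.
The preimage in $G$ of the maximal compact subgroup of $S$ is a central
extension of a compact group by the vector group $\exp\Fa_1$. It therefore
splits as $K\times\exp\Fa_1$ with $K$ compact. If $M$ is the centralizer of
$\Fa$ in $K$, its centralizer in $G$ is $L=M\times A$. Let $N$ and $\oN$ be the
unipotent subgroups for the positive and negative roots. Then
$G=K\exp(\Fa^+)K$, and multiplication is a diffeomorphism of
$\oN\times L\times N$ onto an open dense subset of $G$, the \emph{big cell}.

Let $\epsilon$ be a unit vector in the top exterior power of $\Fn$ and put
$\Delta(g)=\langle\Lambda(g)\epsilon,\epsilon\rangle$. For $g=\bar n\ell n$ in
the big cell, $\Delta(g)=\det(\Ad(\ell)|_\Fn)\ne0$ and
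\begin{equation}\label{gauss}
\Lambda(g)\epsilon=\Delta(g)\Lambda(\bar n)\epsilon,\qquad
\Lambda(g)^*\epsilon=\Delta(g)\Lambda(n)^*\epsilon .
\end{equation}
The maps $\bar n\mapsto\Lambda(\bar n)\epsilon$ and
$n\mapsto\Lambda(n)^*\epsilon$ are closed embeddings. Indeed they are
injective, because the normalizer of $\Fn$ is $LN$, and the orbits of a
connected unipotent linear group are closed \cite[\S3.1]{CG}. On
$M\exp\Fa^+$, the function $|\Delta|$ is the operator norm of $\Lambda$.

Write $u\mapsto\bar u$ for the projection of $\Fl=\Fm\oplus\Fa$ to $\Fa$. On
$\Fa_0\oplus\Fz=\Ft\oplus\Fa$ it is just the quotient by $\Ft$, so the next
definition does not depend on $\Fa_1$.

\begin{definition}\label{deffan}
A \emph{marked fan} is a finite collection $\Sigma$ of finite subsets of
$\Fa_0\oplus\Fz$, closed under passage to subsets, such that
\begin{enumerate}
\item[(F1)] $\alpha(u)$ is a non-negative integer whenever $\alpha\in D$ and
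$u\in\sigma\in\Sigma$;
\item[(F2)] for each $\sigma\in\Sigma$ the vectors $\bar u$, $u\in\sigma$, are
linearly independent, and $\Fa^+$ is the disjoint union over $\sigma\in\Sigma$
of the cones $C(\sigma)=\{\sum_{u\in\sigma}t_u\bar u;\ t_u>0\}$, where
$C(\emptyset)=\{0\}$.
\end{enumerate}
\end{definition}

The closures of the cones of full dimension cover $\Fa^+$, so every maximal
$\sigma\in\Sigma$ has $\dim\Fa$ elements. For $x\in(0,\infty)^\sigma$ and a
positive root $\gamma$ put
\[
x^{-\sigma}=\exp\Big(-\sum_{u\in\sigma}(\log x_u)u\Big),\qquad
x^\gamma=\prod_{u\in\sigma}x_u^{\gamma(u)}.
\]
The first is central in $L$, and the second is a monomial by (F1). We say that
an equivariant compactification $X$ \emph{has type $\Sigma$} if, for each
maximal $\sigma\in\Sigma$, the parametrization
$(\bar n,m,x,n)\mapsto\bar n\,m\,x^{-\sigma}n$ of the big cell extends to an
open embedding
\begin{equation}\label{chart}
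\psi_\sigma:\oN\times M\times[0,\infty)^\sigma\times N\longrightarrow X.
\end{equation}

\begin{lemma}\label{type}
Suppose $X$ has type $\Sigma$.
\begin{enumerate}
\item[(a)] Every point of $X$ is a $K\times K$ translate of some
$\psi_\sigma(1,1,x,1)$, and $\Sigma$ determines $X$ up to equivalence.
\item[(b)] In the chart \eqref{chart}, $\cE$ is spanned by the b-vector fields
on $M\times[0,\infty)^\sigma\times N$ and the fields $x^\gamma\eta$. Here
$\gamma$ is a positive root and $\eta\in\Fg_{-\gamma}$ is regarded as a
left-invariant vector field on $\oN$.
\item[(c)] $X$ is a b-compactification.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2) and $T\subset K$, the finitely many compact sets
$K\psi_\sigma(1,1,[0,1]^\sigma,1)K$ cover $G$, hence $X$. If $X'$ also has type
$\Sigma$, the identity of $G$ extends smoothly from each chart of $X$ into
$X'$, and by equivariance from each translate of a chart. The same holds with
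$X$ and $X'$ exchanged, which proves (a).

Write $\ell=mx^{-\sigma}$. Since $\Ad(n)$ is smooth and invertible on the
chart, $\cE$ is spanned by the velocities of the curves
$\bar n\ell\exp(t\xi)n$ for $\xi\in\Fg$. The elements of $\Fm$ and $\Fn$ give
frames on $M$ and $N$, and $u\in\sigma$ gives $-x_u\pa_{x_u}$. An element
$\xi\in\Fg_{-\gamma}$ gives the left-invariant field
$\Ad(\ell)\xi=x^\gamma\Ad(m)\xi$ on $\oN$. This proves (b), and with it (D2).
The left action of $\oN$ supplies the remaining directions, giving (D3).
Finally $u^L=u^R$ at the points $\psi_\sigma(1,1,x,1)$, so the left action is
b-normal too.
\end{proof}

\section{Local structure}\label{Loc}

\begin{proposition}\label{local}
Every b-transitive compactification $X$ of $G$ has type $\Sigma$ for exactly
one marked fan $\Sigma$.
\end{proposition}

\begin{proof}
\emph{A slice.} By \eqref{tits}, the non-vanishing of the homogeneous
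coordinate $\Delta$ defines an open set $U\subset X$ on which $\Lambda/\Delta$
is smooth. It is invariant under $\oN L$ on the left and $LN$ on the right,
and the big cell is dense in it. By \eqref{gauss} and the closed embeddings
noted after it, the components $\bar n$ and $n$ extend to a smooth map
$U\to\oN\times N$. This map is equivariant, hence a submersion on each boundary
stratum. Its fiber $Y$ over $(1,1)$ is thus a manifold with corners, and
multiplication is a diffeomorphism
\begin{equation}\label{slice}
\oN\times Y\times N\longrightarrow U.
\end{equation}
Moreover $Y$ is the closure of $L$ in $U$, it has interior $L$, and it is
$L\times L$-invariant. Since $|\Delta|=\|\Lambda\|$ on $M\exp\Fa^+$, the
closure of this set in $X$ is a compact subset of $Y$.

\smallskip
\emph{The Maurer--Cartan form.} For $\ell\in L$ and $\xi\in\bar\Fn+\Fl$,
\[
\Delta(\ell)^{-1}\Lambda(\ell)(\epsilon\wedge\xi)=\epsilon\wedge\Ad(\ell)\xi.
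\]
So the restrictions of $\Ad(\ell)$ to $\bar\Fn$ and to $\Fl$ extend smoothly
to $Y$. The restriction to $\Fl$ is orthogonal. The restriction of
$\Ad(\ell)^{-1}$ to $\Fn$ also extends smoothly, being the transpose of
$\Ad(\ell)|_{\bar\Fn}$ for the Killing form. The identities
\[
\xi^R=(\Ad(\ell)\xi)^L\quad(\xi\in\bar\Fn),\qquad
\xi^L=(\Ad(\ell)^{-1}\xi)^R\quad(\xi\in\Fl+\Fn)
\]
therefore hold on all of $Y$. By (D3), $\bT X$ is spanned along $Y$ by
$\bar\Fn^L$, $\Fl^R$ and $\Fn^R$. In view of \eqref{slice}, $\Fl^R$ trivializes
$\bT Y$, and so does $\Fl^L$. In other words, $\omega=\ell^{-1}d\ell$ extends
to a smooth fiberwise isomorphism $\bT Y\to\Fl$.

\smallskip
\emph{Residues.} Fix $y\in Y$ and a coordinate box about it, with boundary
defining functions $x_1,\dots,x_k$ vanishing at $y$. On $\{x_i=0\}$ consider
the function $u_i=-\omega(x_i\pa_{x_i})$. The section $x_i\pa_{x_i}$ is
canonical there, so the transformation law of $\omega$ gives
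\[
\xi^Lu_i=0,\qquad\xi^Ru_i=-[\xi,u_i]\qquad(\xi\in\Fl).
\]
The first equation shows that $u_i$ is constant, and the second then shows that
it is central in $\Fl$.

In the interior of the box define $F=\ell\exp(\sum(\log x_i)u_i)$. Then
\begin{equation}\label{MC}
F^{-1}dF=\omega+\sum_iu_i\frac{dx_i}{x_i}.
\end{equation}
The coefficient of $dx_i/x_i$ on the right vanishes at $x_i=0$, so this is an
ordinary smooth one-form. Integrating along segments from an interior point
shows that $F$ extends to a smooth map from the box to $L$.

It follows that $\prod_ix_i^{-\ad u_i}=\Ad(F)^{-1}\Ad(\ell)$, restricted to
$\bar\Fn$, is smooth on the box. So the eigenvalues of $-\ad u_i$ on $\bar\Fn$
are non-negative integers. On $\Fg_{-\gamma}$ this operator is the scalar
$\gamma(\bar u_i)$ minus the skew-symmetric operator $\ad(u_i-\bar u_i)$.
Hence $\gamma(\bar u_i)$ is a non-negative integer and $u_i-\bar u_i\in\Fm$
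centralizes $\bar\Fn$. It then centralizes $\Fn=\theta\bar\Fn$, as well as
$\Fl$, so it lies in $\Fz\cap\Fm=\Ft$. Thus $u_i\in\Fa_0\oplus\Fz$, and $u_i$
satisfies (F1).

The $\bar u_i$ are linearly independent. For suppose that
$\xi=\sum c_iu_i\in\Ft$. The flow of $\xi^R$ fixes $y$ and multiplies $dx_i$
there by $e^{-c_it}$. It is part of the action of the compact group $T$, so
every $c_i$ vanishes.

\smallskip
\emph{Charts.} Put $\sigma=\sigma(y)=\{u_1,\dots,u_k\}$. Let $\Fb\subset\Fa$ be
a complement to the span of the $\bar u_i$ and let $L'=M\exp\Fb$, so that
$L=L'\times\exp(\operatorname{span}\sigma)$. If the second component of $F$ is
$\exp(\sum f_iu_i)$, replace $x_i$ by $x_ie^{-f_i}$. Then $F$ takes values in
$L'$. By \eqref{MC}, $F^{-1}dF$ is the $\Fl'$ component of $\omega$. So $F$ is
a local diffeomorphism on the boundary stratum through $y$, and $(F,x)$ is a
local diffeomorphism at $y$.

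Consequently the map $(\ell',x)\mapsto\ell'x^{-\sigma}$ extends to a local
diffeomorphism near $(F(y),0)\in L'\times[0,\infty)^\sigma$. It intertwines
left translation with the natural action of $L$ on
$L'\times[0,\infty)^\sigma$. Each orbit of that action meets every neighborhood
of $(F(y),0)$. So the map extends to a local diffeomorphism
\[
\chi_y:L'\times[0,\infty)^\sigma\longrightarrow Y.
\]
It is injective on the dense interior, hence injective, and so it is an open
embedding. At $\chi_y(\ell',x)$ the set of residues is $\{u\in\sigma;x_u=0\}$.

\smallskip
\emph{The fan.} Let $\Sigma=\{\sigma(y);y\in Y\}$. We have seen that it is
closed under passage to subsets, and its cones lie in $\Fa^+$ by (F1). Write
$\xi\in\Fa$ as $b+\sum t_u\bar u$, with $b\in\Fb$ and $u$ running over
$\sigma(y)$. For some $\zeta\in\Ft$,
\begin{equation}\label{ray}
\exp t\xi=\chi_y\big(\exp t(b+\zeta),(e^{-tt_u})_u\big).
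\end{equation}
If $\xi\in C(\sigma(y))$, this curve has limit points as $t\to+\infty$, and the
set of residues at each of them is $\sigma(y)$. So the cones are pairwise
disjoint. Conversely, for $\xi\in\Fa^+$ the curve has a limit point $y\in Y$,
and \eqref{ray} for this $y$ forces $b=0$ and all $t_u>0$. So the cones cover
$\Fa^+$. Each $\sigma\in\Sigma$ occurs on the compact closure of $\exp\Fa^+$,
which is covered by finitely many of the $\chi_y$, so $\Sigma$ is finite.

Thus $\Sigma$ is a marked fan. For maximal $\sigma$ we have $L'=M$, so
\eqref{slice} shows that $X$ has type $\Sigma$.

Suppose that $X$ also has type $\Sigma'$, and let $\tau\in\Sigma'$ be contained
in the maximal element $\sigma'$. Take $y=\psi_{\sigma'}(1,1,x,1)$, with
$x_u=0$ for $u\in\tau$ and $x_u=1$ otherwise. This point is in the closure of
$T\exp\Fa^+$, hence in $Y$. The canonical basis of $\bN_y$ consists of the
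$-u^R(y)$ for $u\in\tau$, so $\sigma(y)=\tau$. Therefore
$\Sigma'\subset\Sigma$, and (F2) gives equality.
\end{proof}

\section{Construction}\label{Con}

We begin with the adjoint group, adapting the method of \cite{DP}. Let
$\varpi_\alpha\in\Fa_0$, $\alpha\in D$, be the basis dual to $D$.

\begin{lemma}\label{adjoint}
The group $S$ has an equivariant compactification $X_S$ whose type is the
collection of all subsets of $\{\varpi_\alpha;\alpha\in D\}$. There are smooth
$K\times K$-invariant functions $\rho_\alpha$ on $X_S$ which, in the chart
\eqref{chart}, are positive smooth multiples of the coordinates $x_\alpha$.
\end{lemma}

\begin{proof}
In this proof $G=S$, and the coordinates on $A$ are $x_\alpha=a^{-\alpha}$. Let
$\lambda_0$ be the weight of $\epsilon$. In $V_0=\Lambda^*\Fs$ its weight space
is $W_0=\epsilon\wedge\Lambda^*\Fl$. For $\alpha\in D$ let
$W_\alpha\subset V_0$ be the space of contractions of $\epsilon$ with
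$\Fg_\alpha^*\subset\Fn^*$. It is $L$-invariant, of weight
$\lambda_\alpha=\lambda_0-\alpha$. It is fixed pointwise by $N$, because
$\Fg_\alpha^*$ annihilates $[\Fn,\Fn]$. Let $V_\alpha$ be the subrepresentation
which it generates.

For $i\in\{0\}\cup D$ write $\pi_i$ for the action on $V_i$. Every weight of
$V_i$ is $\lambda_i$ minus a sum of simple roots, and $W_i$ is the weight space
of $\lambda_i$. So $a^{-\lambda_i}\pi_i(a)$ is a polynomial in $x$ which is the
identity on $W_i$. The group $M$ acts faithfully on $\bigoplus W_i$. Indeed an
element acting trivially fixes $\epsilon$, hence it fixes $\Fl$ and each
$\Fg_\alpha$, $\alpha\in D$, pointwise. It then fixes each $\theta\Fg_\alpha$
pointwise, and these spaces together generate $\Fs$.

Map $S$ to the product of the Hilbert--Schmidt unit spheres of the $\End V_i$
by
\[
J(g)=\big(\pi_i(g)/\|\pi_i(g)\|\big)_i
\]
and let $X_S$ be the closure of the image. The group $S\times S$ acts smoothly
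on the product of spheres and preserves $X_S$. By the previous paragraph,
$J(\bar nman)$ extends to a smooth map $\psi$ on
$\oN\times M\times[0,\infty)^D\times N$, with values in
$X_S\cap\{\Delta\ne0\}$.

The coordinates can be recovered from a point $(B_i)$ of the image. First,
\eqref{gauss} applied to $B_0$ gives $\bar n$ and $n$. Next,
$\pi_i(\bar n)^{-1}B_i\pi_i(n)^{-1}$ restricts on $W_i$ to a positive multiple
of the orthogonal map $\pi_i(m)$, which gives $m$. Finally, $x_\alpha$ is the
ratio of the scalars by which $\pi_0(\bar nm)^{-1}B_0\pi_0(n)^{-1}$ acts on
$W_\alpha$ and on $\epsilon$. Using local retractions onto the embedded copies
of $\oN$, $N$ and $M$, these operations extend smoothly to a neighborhood of
$(B_i)$ in the product of spheres. So $\psi$ is a smooth embedding.

Its image is all of $X_S\cap\{\Delta\neq0\}$. Indeed, such a point is a limit
of points $J(\bar nman)$. Along the sequence $\bar n$ and $n$ converge by
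\eqref{gauss}. Then $x_\alpha$, which is the operator norm of
$\Lambda(ma)/\Delta(ma)$ on $W_\alpha$, converges too, and $M$ is compact.

The set $K\psi(1,1,[0,1]^D,1)K$ is compact and contains $J(S)$, so the
$K\times K$ translates of this open chart cover $X_S$. Thus $X_S$ is a compact
manifold with corners with interior $J(S)$. Any two points of $S$ lie in a
common translate of the big cell, so $J$ is a diffeomorphism onto the interior.
The functions $\rho_\alpha=\|\pi_\alpha(g)\|/\|\pi_0(g)\|$ have the stated
properties because $\lambda_\alpha-\lambda_0=-\alpha$. In particular the
boundary hypersurfaces are embedded.
\end{proof}

The general case is a fiber product of a bundle over $X_S$ with a toric space.

\begin{proposition}\label{exist}
For every marked fan $\Sigma$ there is an equivariant compactification
$X(\Sigma)$ of $G$ of type $\Sigma$.
\end{proposition}

\begin{proof}
\emph{The bundle.} The universal cover $\widetilde X_S$ has interior
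$\widetilde S$. The two actions lift to it, and the center of $\widetilde S$
acts as the deck group. Write $G=(\widetilde S\times\Fz)/\Gamma$ with $\Gamma$
discrete and central. Then $P=(\widetilde X_S\times\Fz)/\Gamma$ is a principal
$Z$-bundle over $X_S$, with interior $G$ and a smooth action of $G\times G$.
Over the chart of $X_S$ it is
\begin{equation}\label{Pchart}
\oN\times(M\exp\Fa_1)\times[0,\infty)^D\times N.
\end{equation}
We regard $\rho=(\rho_\alpha)$ as a map $P\to[0,\infty)^D$.

\smallskip
\emph{The toric space.} Let $H=T\times A$. For $\sigma\in\Sigma$ let $Q_\sigma$
be the quotient of $H\times[0,\infty)^\sigma$ by the relations
$(hy^{-\sigma},x)\sim(h,yx)$, $y\in(0,\infty)^\sigma$. This is a manifold with
corners with an action of $H$, and $(h,x)\mapsto hx^{-\sigma}$ identifies its
interior with $H$. For maximal $\sigma$ it is $T\times[0,\infty)^\sigma$. If
$\tau\subset\sigma$ then $Q_\tau$ is open in $Q_\sigma$. Let $Q$ be obtained by
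gluing each pair $Q_\sigma$, $Q_\tau$ along $Q_{\sigma\cap\tau}$.

As for toric varieties, $Q$ is Hausdorff. Each point lies in the stratum
$\{x=0\}$ of exactly one $Q_\sigma$. Suppose a sequence in $H$ converges to
points in the strata of both $\sigma$ and $\tau$. The logarithm of its $A$
component has the form $\sum_{u\in\sigma}t_u\bar u+O(1)$ with all
$t_u\to+\infty$, and likewise for $\tau$. By (F2) the two closed cones meet in
a common face. The separation lemma \cite[\S1.2]{Fu} then gives a linear form
on $\Fa$ whose value on $\bar u$ is positive for $u\in\sigma\setminus\tau$,
zero for $u\in\sigma\cap\tau$ and negative for $u\in\tau\setminus\sigma$.
Evaluating it on the sequence shows that $\sigma=\tau$, so the limits agree.

By (F1), the homomorphism $\beta(h)=(h^{-\alpha})_{\alpha\in D}$, which is
trivial on $T$, extends to a smooth equivariant map $\beta:Q\to[0,\infty)^D$.
This map is proper. Indeed, the preimage of $[0,1)^D$ lies in the closure of
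$T\exp\Fa^+$, which is the union of the compact sets $T\times[0,1]^\sigma$ over
maximal $\sigma$. Any compact subset of $[0,\infty)^D$ is moved into $[0,1)^D$
by an element of $A_0=\exp\Fa_0$.

\smallskip
\emph{The fiber product.} Let $Z_0=T\exp\Fa_1$, so that $H=A_0\times Z_0$, and
set
\[
\widehat X=\{(p,q)\in P\times Q;\ \rho(p)=\beta(q)\},\qquad
X(\Sigma)=\widehat X/Z_0 .
\]
Here $z\in Z_0$ acts, freely and properly, by $(p,q)\mapsto(pz,z^{-1}q)$. The
quotient is Hausdorff. It is compact because $\beta$ is proper and $P/Z_0$ is a
finite cover of $X_S$.

For $\mathbf g\in G\times G$ the ratio
$\rho_\alpha(\mathbf gp)/\rho_\alpha(p)$ is smooth and positive, since a
connected group preserves each boundary hypersurface. Define
$c(\mathbf g,p)\in A_0$ by $\beta(c(\mathbf g,p))=\rho(\mathbf gp)/\rho(p)$.
Then
\[
\mathbf g(p,q)=(\mathbf gp,c(\mathbf g,p)q)
\]
is a smooth action on $P\times Q$ which preserves $\widehat X$ and commutes
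with $Z_0$. The part of $X(\Sigma)$ where $q\in H$ is identified equivariantly
with $G$ by $(p,az)\mapsto pz$, for $a\in A_0$ and $z\in Z_0$.

On \eqref{Pchart} we can write $\rho(p)=\beta(a(p))x$, with $a(p)\in A_0$
smooth. After the change of variable $q=a(p)q'$ in $P\times Q$, the set
$\widehat X$ becomes the graph $x=\beta(q')$. So this part of $\widehat X$ is a
manifold with corners whose smooth functions are locally restrictions from
$P\times Q$. By translation the same is true everywhere. The corresponding part
of $X(\Sigma)$ is
\[
\oN\times(M\times_TQ)\times N,
\]
and its interior is mapped to $G$ by $(\bar n,m,q',n)\mapsto\bar nmq'n$.
Restricting to $Q_\sigma$ for maximal $\sigma$ gives the charts \eqref{chart}.
Finally, each hypersurface $\{x_u=0\}$ of $Q$ is $H$-invariant. So the labels
$u$ of the local boundary hypersurfaces are globally defined on $X(\Sigma)$,
and the hypersurfaces are embedded.
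\end{proof}

\section{Inversion and minimality}\label{Min}

By Lemma~\ref{type} and Propositions~\ref{local} and~\ref{exist}, the map
$\Sigma\mapsto X(\Sigma)$ is a bijection from marked fans to equivalence
classes of b-transitive compactifications of the connected group $G$. It
remains to express the other conditions in terms of $\Sigma$.

\begin{lemma}\label{natural}
An automorphism $\phi$ of $G$ preserving $\Fa_0$ and $D$ extends to a
diffeomorphism $X(\Sigma)\to X(\phi\Sigma)$, and similarly for isomorphisms.
Inversion extends to a diffeomorphism $X(\Sigma)\to X(-w_0\Sigma)$.
\end{lemma}

\begin{proof}
The automorphism preserves $\oN$, $N$, $L$ and the unique maximal compact
subgroup $M$ of $L$. So it carries the parametrization defining $\psi_\sigma$
to the one defining $\psi_{\phi\sigma}$, and Lemma~\ref{type}(a) applies. If
$k_0\in K$ represents $w_0$, the anti-automorphism $g\mapsto k_0g^{-1}k_0^{-1}$
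preserves $M$, exchanges $N$ and $\oN$, and reverses the order of the factors.
It therefore carries $\psi_\sigma$ to $\psi_{-w_0\sigma}$. Conjugation by $k_0$
extends to any equivariant compactification.
\end{proof}

\begin{proof}[Proof of the Fan Theorem]
Now allow $G$ to be disconnected. Clearly (ii) implies (i), and (i) implies
(iii) by Proposition~\ref{reductive}.

Assume (iii). An equivariant compactification of $G$ has the form
$G\times_{G_0}X_0$, where $X_0$ is an equivariant compactification of $G_0$. A
given $X_0$ occurs exactly when conjugation by every element of $G$ extends to
it. Each of (D1)--(D4), and b-normality on the left, then holds for $G$ if and
only if it holds for $G_0$, by translation. The classification, and the
criterion for (D1), now follow from Lemma~\ref{natural}.

To obtain (ii) we need a marked fan invariant under the finite group generated
by the commuting actions of $\pi_0(G)$ and $-w_0$. This group permutes the
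$\varpi_\alpha$ and preserves $\Ft$. Choose $\Fa_1$ to be invariant, and choose
an invariant convex polytope in $\Fa_1$ with $0$ in its interior. Let $\Sigma$
consist of all unions of a subset of $\{\varpi_\alpha\}$ with the set of
barycenters of a chain, possibly empty, of proper faces of the polytope. This
is an invariant marked fan.
\end{proof}

\begin{lemma}\label{minimal}
$X(\Sigma)$ satisfies \textup{(D4)} if and only if $Z$ is compact and, for some
$z:D\to\Fz$, the fan $\Sigma$ consists of the subsets of
$\{\varpi_\alpha+z(\alpha);\alpha\in D\}$.
\end{lemma}

\begin{proof}
Assume (D4). Let $\sigma$ be maximal and $p=\psi_\sigma(1,1,0,1)$. For
$u\in\sigma$ there is a b-vector field $v$ with $x_uv\in\cE$ and
$v(p)\notin E_p$. Expand its $\oN$ component in a left-invariant frame of root
vectors. By Lemma~\ref{type}(b) there is a coefficient $f$, belonging to a root
$-\gamma$, such that $f(p)\ne0$, $x^\gamma$ vanishes at $p$, and $x^\gamma$
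divides $x_uf$. Hence $x^\gamma=x_u$. Calling this root $\gamma_u$, we see that
the basis of $\Fa^*$ dual to $\{\bar u\}$ consists of positive roots.

Roots vanish on $\Fa_1$, so $\Fa_1=0$ and $Z$ is compact. The closure of
$C(\sigma)$ is $\{\gamma_u\ge0\ \forall\ u\}$, which contains $\Fa^+$ and so
equals it. By (F2), $\Sigma$ consists of the subsets of $\sigma$. By (F1), each
$\bar u$ is a positive integer multiple of some $\varpi_\alpha$, and
$\gamma_u(\bar u)=1$ shows that the multiple is $1$.

Conversely, for such a fan $x^\alpha$ is the coordinate $x_\alpha$ for each
$\alpha\in D$. Non-zero left-invariant fields $v_\alpha\in\Fg_{-\alpha}$ on
$\oN$ then satisfy (D4) throughout the chart, and (D4) is invariant under
translation.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The conditions on $G$ are necessary by the Fan Theorem and
Lemma~\ref{minimal}. When they hold, the hd-compactifications correspond to
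those fans in Lemma~\ref{minimal} which are invariant under $\pi_0(G)$ and
$-w_0$. Since
\[
-w_0(\varpi_\alpha+z(\alpha))=\varpi_{\alpha^*}-z(\alpha),
\]
these are parametrized by \eqref{moduli}. In particular $z=0$ always occurs.
Naturality, and hence the functoriality of $z=0$, follows from
Lemma~\ref{natural}.

Finally, let $p=\psi_\sigma(1,1,x,1)$ with $x_\alpha=0$. By the proof of
Lemma~\ref{type}(b), the solutions $\xi\in\Fg$ of
$\xi^R(p)=-x_\alpha\pa_{x_\alpha}$ form a coset, through
$\varpi_\alpha+z(\alpha)$, of a subspace of $\bar\Fn$. There is a solution in
$[\Fg,\Fg]$ exactly when $z(\alpha)=0$.
\end{proof}

We end with the reading of (D4). Suppose that $v_j(p)\notin E_p$ were weakened
to the condition that the germ of $v_j$ is not in $\cE$. For compact $Z$, every
$X(\Sigma)$ would then satisfy (D4). Indeed, take
$v_u=\nu_u+(x^\gamma/x_u)\eta$, where $\gamma(u)>0$,
$0\ne\eta\in\Fg_{-\gamma}$, and the $\nu_u$ are independent vector fields on
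$N$. In particular one could multiply all the marked vectors by any positive
integer, which amounts to taking roots of the boundary defining functions. This
is the ambiguity which (D4) was introduced in \cite{ADMV} to remove, and under
the weaker reading uniqueness would fail for every non-compact group in the
Main Theorem.

\end{document}
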